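\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}
\title{The Offloading Latency of NOMA-MEC with Any Number of Users and Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the probability that a group of users, with the best possible non-orthogonal multiple access (NOMA) scheme, offloads its tasks to a mobile edge computing (MEC) server within $\tau$ times the time that its weakest member needs alone. Ding, Fan and Poor showed that this probability decays as $\rho^{-m/2}$ for two single-antenna users with equal tasks, Rayleigh fading and $\tau=1$, where $\rho$ is the signal-to-noise ratio (SNR) and $m$ is the rank of the weak user. We determine both the exponent and the leading constant for any number of users and antennas, any task sizes and power ratios, every $\tau\ge1$, and a broad class of fading laws. For $K$ users with equal tasks, $t$ antennas each and $r$ antennas at the server, the probability of needing no extra time stays positive at high SNR if and only if $r\ge Kt$. We also give an exact finite-SNR expression for any number of single-antenna users, and an approximation for large networks which holds uniformly over all SNRs.
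\end{abstract}

\section{Introduction}
Non-orthogonal multiple access (NOMA) lets several users occupy one resource block, whereas orthogonal multiple access (OMA) serves them one at a time. This difference matters in mobile edge computing (MEC), where a task must be uploaded before it can be computed. A user with a poor channel needs a long time slot, and NOMA allows other users to upload during that slot without slowing it down.

Ding, Fan and Poor \cite{DFP} quantified this effect for a pair of single-antenna users, of ranks $m<n$ among $M$ users with Rayleigh fading and equal tasks. They computed the probability that user $n$ finishes within the slot of user $m$ \cite[Lemma 1]{DFP}, and showed that it decays as $\rho^{-m/2}$ when the signal-to-noise ratio (SNR) $\rho$ grows \cite[Lemma 2]{DFP}.\footnote{Statement numbers refer to the arXiv version of \cite{DFP}.}

Related work has taken two directions. The first optimizes the resources for given channels, with two users \cite{DNSP}, many users \cite{Fang}, or a multi-antenna server \cite{WXD}. The second continues the probabilistic analysis of a pair of users, with a fixed deadline \cite{Ye}, with imperfect channel knowledge \cite{Jiang}, or with improved successive interference cancellation (SIC) for saving energy \cite{Sun,Wang}. To our knowledge, the latency probability of \cite{DFP} has not been determined for larger groups or multiple antennas. One obstacle is that $K$ users are subject to $2^K-1$ dependent rate constraints. For fixed target rates, such constraints have been handled by bounds and recursive algorithms \cite{Zanko,DE}, or at the level of SNR exponents \cite{ZT,TVZ}. Here the target rates are themselves set by a random order statistic.

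This paper makes three contributions.
\begin{itemize}
\item For any number of single-antenna users with Rayleigh fading, the distribution of the minimal latency is written as a single integral of an explicit function (Theorem \ref{thm1}). The admitted users may have any ranks, and share a power level and a task size. This contains \cite[Lemma 1]{DFP}.
\item The main result (Theorem \ref{thm2}) gives the high SNR exponent and the leading constant for arbitrary groups, antennas, tasks, power ratios and deadlines. It allows correlated, Rician and Nakagami fading. The latency is minimized over the whole capacity region, including the precoders, so no transmission scheme improves either the exponent or the constant. The simplest case is \cite[Lemma 2]{DFP}.
\item When all the users stronger than user $m$ are admitted and $M$ is large, the transition between low and high SNR is found (Theorem \ref{thm3}). For example, $M$ single-antenna users all finish within the slot of the weakest one with probability $1-M^{-1/\rho}+o(1)$, uniformly in $\rho$.
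\end{itemize}

Two earlier ideas are central to the proofs. Theorem \ref{thm1} uses the vertex formula of Brion and Lawrence \cite{Brion,Lawrence,Barvinok}, which Postnikov \cite{Postnikov} applied to the closely related permutohedra. Theorem \ref{thm2} uses the scaling of singular values found by Zheng and Tse \cite{ZT}, which we refine from an exponent to a limit.

\section{System Model}
Consider $M$ users with $t$ antennas each, and one MEC server with $r$ antennas. The noise is white Gaussian with unit power. The channel matrices $H_i\in\mathbb{C}^{r\times t}$ are quasi-static and known to all nodes. Let $L=\min\{t,r\}$, let $\lambda_1(H)\ge\dots\ge\lambda_L(H)$ be the squared singular values of $H$, and let $\Lambda(H)$ be their product. We write $\|\cdot\|$ for the Frobenius norm and $z_+=\max\{z,0\}$.

Put $\cQ=\{Q\in\mathbb{C}^{t\times t}:Q\succeq0,\ \mathrm{tr}\,Q\le1\}$. A user transmitting alone with power $\rho$ has capacity $\ln Z(H)$, where
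\begin{align}
Z(H)=\max_{Q\in\cQ}\det(I+\rho HQH^*).
\end{align}
For $H\ne0$ the maximizer is unique and is given by water-filling \cite{Telatar}. The users are ranked so that $Z(H_1)\le\dots\le Z(H_M)$, and we write $Z_m=Z(H_m)$. If $L=1$, this is the ranking by channel gain.

The users in a fixed set of ranks $\cA=\{n_1<\dots<n_k\}\subseteq\{m+1,\dots,M\}$, $k\ge1$, are admitted to the slot of user $m$. The group $\cG=\cA\cup\{m\}$ has $K=k+1$ members. User $i\in\cG$ has power $\eta_i\rho$ and a task of $w_iN$ nats, where $\eta_i,w_i>0$ and $\eta_m=w_m=1$. Write
\[
w(S)=\sum_{i\in S}w_i,\qquad W=w(\cG),\qquad w_{\max}=\max_{i\in\cG}w_i .
\]

{\bf Assumption 1:} {\it As in \cite{DFP}, every task is offloaded in full, and only the upload time is counted.}

{\bf Assumption 2:} {\it Before ranking, the channels have joint density $p(H_1,\dots,H_M)\prod_i\Lambda(H_i)^\nu$, where $\nu>-1$, and $p$ is continuous, positive, and $O((1+\sum_i\|H_i\|^2)^{-\sigma})$ for every $\sigma$.}

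With $\nu=0$, Assumption 2 covers every nondegenerate jointly Gaussian law. It therefore allows unequal path losses, line-of-sight components, and correlation between antennas and between users. For $t=r=1$ it also covers Nakagami fading with parameter $1+\nu$. By Rayleigh fading we mean independent $\mathcal{CN}(0,1)$ entries.

In OMA, user $m$ needs the time $T_m=N/\ln Z_m$. For nonempty $S\subseteq\cG$ and $Q=(Q_i)_{i\in\cG}$, define
\begin{align}
\Delta_S(Q)=\det\Big(I+\rho\sum_{i\in S}\eta_iH_iQ_iH_i^*\Big).
\end{align}
A rate vector $(R_i)$ lies in the uplink capacity region if and only if, for some $Q\in\cQ^K$, we have $\sum_{i\in S}R_i\le\ln\Delta_S(Q)$ for all $S$. SIC with time sharing achieves this region \cite{Yu}. Hence the least time in which the group can offload is
\[
T^\star=\min_{Q\in\cQ^K}\max_{S}\frac{w(S)N}{\ln\Delta_S(Q)}\ \ge\ T_m .
\]
We study the distribution function
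\begin{align}\label{event}
\Prb(\tau)\triangleq\Prb(T^\star\le\tau T_m)
=\Prb\big(\exists\,Q\in\cQ^K:\ \Delta_S(Q)^\tau\ge Z_m^{w(S)}\text{ for all }S\big),\quad\tau\ge1 .
\end{align}
Thus $\Prb(1)$ is the probability that the admitted users need no extra time and do not delay user $m$. For $t=r=1$, $\cA=\{n\}$ and $w_n=\tau=1$, the event in \eqref{event} is
\[
\frac{\eta_n\rho|h_n|^2}{1+\rho|h_m|^2}\ge\rho|h_m|^2,
\]
so $\Prb(1)$ is then the probability $\Prb_n$ of \cite{DFP}.

\section{Offloading Latency of a Fixed Group of Users}
\subsection{Exact Distribution at Finite SNR}
The exact expression is built from the following integral. For $\mu\in(0,\infty)^k$ and a nonnegative convex sequence $F_0=0,F_1,\dots,F_k$, let
\begin{align}\label{Idef}
\mathcal{I}(\mu,F)=\int_{\mathcal{P}}e^{-\mu\cdot y}dy,\qquad
\mathcal{P}=\Big\{y_1\le\dots\le y_k,\ \sum_{l\le j}y_l\ge F_j\text{ for }1\le j\le k\Big\}.
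\end{align}

\begin{proposition}\label{prop1}
Put $\mu^\epsilon_l=\mu_l+\epsilon l$. Then
\begin{align}\label{Iform}
\mathcal{I}(\mu,F)=\lim_{\epsilon\to0}\ \sum_{0=j_0<\dots<j_h=k}\ \prod_{i=1}^h
\frac{\exp\big(-\bar\mu_i(F_{j_i}-F_{j_{i-1}})\big)}
{(j_i-j_{i-1})(\bar\mu_i-\bar\mu_{i+1})\prod\limits_{j_{i-1}<j<j_i}\ \sum\limits_{l=j+1}^{j_i}(\mu_l^\epsilon-\bar\mu_i)},
\end{align}
where the sum is over all $2^{k-1}$ such integer sequences, $\bar\mu_i$ is the mean of $\mu_l^\epsilon$ over $j_{i-1}<l\le j_i$, and $\bar\mu_{h+1}=0$.
\end{proposition}
\begin{proof}
See Appendix A.
\end{proof}

\begin{theorem}\label{thm1}
Assume Rayleigh fading, $t=r=1$, and $\eta_i=\eta$, $w_i=w$ for $i\in\cA$. Put $n_0=m$, and for $1\le l\le k$ let
\[
B_l=\{M-n_l+1,\dots,M-n_{l-1}\},\qquad c_l(b)=b\prod_{b'\in B_l\setminus\{b\}}\frac{b'}{b'-b}.
\]
Then, for all $\rho>0$ and $\tau\ge1$,
\begin{align}\label{exact}
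\Prb(\tau)={}&m\binom Mm\sum_{b\in B_1\times\dots\times B_k}\ \prod_{l=1}^kc_l(b_l)\nonumber\\
&\times\int_0^\infty(1-e^{-x})^{m-1}e^{-(M-m+1)x}\,\mathcal{I}(\mu(b),F(x))\,dx,
\end{align}
where $\mu_l(b)=b_l-b_{l+1}$, $b_{k+1}=0$, and, with $u=1+\rho x$,
\begin{align}\label{Fj}
F_j(x)=\left(\frac{\max\{u^{jw/\tau}-1,\ u^{(1+jw)/\tau}-u\}}{\eta\rho}-jx\right)_+ .
\end{align}
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

{\it Remark 1:} For $k=w=\tau=1$ we have $\mathcal{I}=e^{-bF_1}/b$ and $F_1=((x+\rho x^2)/\eta-x)_+$. Completing the square gives \cite[Lemma 1]{DFP}, where the first summand in the argument of $\Phi$ should carry a factor $\sqrt a$.

\subsection{Impact of the Antennas, Tasks and Deadline at High SNR}
Let $d(s)$, $0\le s\le L$, be the piecewise linear function with
\begin{align}
d(j)=(t-j)(r-j)+\nu(L-j),\qquad j=0,1,\dots,L .
\end{align}
For $\nu=0$ this is the diversity-multiplexing tradeoff of \cite{ZT}. It vanishes only at $s=L$.

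\begin{theorem}\label{thm2}
Fix $M$, $m$, $\cA$, $t$, $r$, the $\eta_i$, the $w_i$, and $\tau\ge1$. Put
\begin{align}
\theta=\tau\min\Big\{\frac{t}{w_{\max}},\frac rW\Big\},\qquad s=\min\{\theta,L\}.
\end{align}
Under Assumption 2,
\begin{align}
\lim_{\rho\to\infty}\rho^{\,m\,d(s)}\,\Prb(\tau)=C,\qquad 0<C<\infty,
\end{align}
where $C$ is the integral \eqref{const}. If $\theta>L$, then $C=1$.
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

\begin{corollary}\label{cor1}
$\Prb(1)$ has a positive limit as $\rho\to\infty$ if and only if $r\ge Wt$ and no admitted task is larger than that of user $m$. For equal tasks, the condition is $r\ge Kt$.
\end{corollary}
\begin{proof}
The limit is positive if and only if $\theta\ge L$. For $\tau=1$ we have $\theta<r$ and $\theta\le t$, so this happens if and only if $\theta=t$.
\end{proof}

For single-antenna users the constant has a short expression.

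\begin{corollary}\label{cor2}
Let $t=1$ and $W>r\max\{\tau,w_{\max}\}$. Assume that the unranked channel vectors are independent copies of $h$, where $\Prb(\|h\|^2\le x)\sim c_Fx^{r+\nu}$ as $x\to0$. Let $\tilde h_{m+1},\dots,\tilde h_M$ be $M-m$ independent copies of $h$, sorted by increasing norm. Then
\begin{align}\label{simo}
\Prb(\tau)\sim\binom Mm c_F^m\;\mathrm{E}\bigg[\det\Big(\sum_{i\in\cA}\eta_i\tilde h_i\tilde h_i^*\Big)^{m(r+\nu)\tau/W}\bigg]\,\rho^{-m(r+\nu)(1-\tau r/W)} .
\end{align}
In particular, for Rayleigh fading, $\cA=\{m+1,\dots,M\}$ and $\eta_i=\eta$ on $\cA$,
\begin{align}\label{gamma}
\Prb(\tau)\sim\binom Mm\frac{\eta^{rm\theta}}{(r!)^m}\prod_{l=0}^{r-1}\frac{\Gamma(k-l+m\theta)}{\Gamma(k-l)}\ \rho^{-mr(1-\theta)},\qquad\theta=\frac{\tau r}{W}.
\end{align}
\end{corollary}
\begin{proof}
We use the notation of Appendix C. Here $s=\theta=\tau r/W<1$, so $\zeta(x)=x$ and $H_i^\infty=0$ for $i\le m$. Since $Kw_{\max}\ge W>rw_{\max}$, we have $k\ge r$. Since $\theta w_i<\tau$ for every $i$, the only critical set is $\cG$. Therefore $\Xi=\det(\sum_{i\in\cA}\eta_ih_ih_i^*)^{\tau/W}$.

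In \eqref{const}, each $x_i$ carries the measure $d(c_Fx_i^{r+\nu})$. Integration over $x_1<\dots<x_m<\Xi$ gives $c_F^m\Xi^{m(r+\nu)}/m!$. Symmetrization contributes $M!$, and the ordering of the other users contributes $1/(M-m)!$. This proves \eqref{simo}.

For Rayleigh fading $c_F=1/r!$. The determinant of an $r\times r$ complex Wishart matrix with $k$ degrees of freedom is a product of independent gamma variables of shapes $k,\dots,k-r+1$, which gives \eqref{gamma}.
\end{proof}

{\it Remark 2:} For $K$ users with $t=r=1$, equal tasks and Rayleigh fading, the exponent is $m(1-\tau/K)$ for $1\le\tau<K$. With $K=2$ and $\tau=1$, \eqref{simo} becomes $\binom Mm\eta^{m/2}\mathrm{E}[|\tilde h_n|^m]\rho^{-m/2}$. This is the leading term of \cite[Lemma 2]{DFP}, for both odd and even $m$.

{\it Remark 3:} With typical channels, the group can support the multiplexing gains $w_i\theta/\tau$ and no larger multiple of them; compare \cite{TVZ}. The deadline is therefore met when the capacity of user $m$ falls to about $\theta\ln\rho$. The capacities of $m$ users must then fall that far, which explains the exponent $m\,d(s)$. The ranks of the admitted users, their power ratios and the function $p$ affect only the constant.

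\section{Offloading Latency of a Large Network}
Theorem \ref{thm2} keeps $M$ fixed. When $M$ grows, there are more tasks to offload, but the slot of user $m$ also becomes longer. The next result shows how these effects balance at every SNR.

\begin{theorem}\label{thm3}
Assume Rayleigh fading, $\cA=\{m+1,\dots,M\}$ and $\eta_i=w_i=1$. Let $g_m$ be the $m$-th smallest of the numbers $\lambda_1(H_i)$. For fixed $m$, $t$, $r$ and $\tau$,
\begin{align}
\lim_{M\to\infty}\ \sup_{\rho>0}\ \left|\Prb(\tau)-\Prb\Big(g_m\le\frac{\tau\ln M}{t\rho M}\Big)\right|=0 .
\end{align}
In particular, for $t=r=1$, uniformly in $\rho$,
\begin{align}\label{largesiso}
\Prb(\tau)=1-M^{-\tau/\rho}\sum_{l=0}^{m-1}\frac{(\tau\ln M/\rho)^l}{l!}+o(1).
\end{align}
\end{theorem}
\begin{proof}
See Appendix D.
\end{proof}

{\it Remark 4:} Since $g_m$ is of order $M^{-1/(tr)}$, the transition takes place at SNRs of order $M^{1/(tr)-1}\ln M$. With single antennas and any fixed SNR, the whole network therefore fits into the slot of its weakest user with probability tending to one. For $tr>1$ this probability tends to zero, because diversity shortens that slot.

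\section{Examples and Discussions}
The following examples have Rayleigh fading and $m=\tau=w_i=1$.

First take $M=K=3$, $t=r=1$ and equal powers. Proposition \ref{prop1} gives $\mathcal{I}((1,1),F)=\frac12(1+F_2-2F_1)e^{-F_2}$. Hence Theorem \ref{thm1} reads
\[
\Prb(1)=3\int_0^\infty(1+\rho x^2+\rho^2x^3)\,e^{-3x-3\rho x^2-\rho^2x^3}dx .
\]
Substituting $x=\rho^{-2/3}y$ shows that $\Prb(1)\sim4\Gamma(4/3)\rho^{-2/3}$. This agrees with the value $3\Gamma(7/3)\rho^{-2/3}$ given by \eqref{gamma}, which was derived independently.

Next take $M=K=2$, $t=1$, $r\ge2$ and equal powers. The limiting event in \eqref{const} is that the component of $h_2$ orthogonal to $h_1$ is longer than $h_1$, which already implies the ranking. With independent gamma variables $X_r$ and $X_{r-1}$ of the indicated shapes,
\[
\lim_{\rho\to\infty}\Prb(1)=2\Prb(X_r<X_{r-1})=1-4^{1-r}\binom{2r-2}{r-1}.
\]
A second antenna at the server thus raises the limit from $0$ to $1/2$.

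Finally, take $M=K=2$, $t=r=1$ and $\eta<1$. As $\rho\to0$, we have $F_1\to x(1/\eta-1)$, and \eqref{exact} gives $\Prb(1)\to2\eta/(1+\eta)$. The low SNR limit of one in \cite[Lemma 3]{DFP} therefore needs $\eta\ge1$.

\section{Conclusions}
We have determined the high SNR distribution of the minimal NOMA-MEC offloading latency, including its leading constant, for any number of users and antennas. We have also obtained an exact finite-SNR expression and a uniform approximation for large networks. These two results are less general than the first: both assume Rayleigh fading and a common power and task size for the admitted users, and the exact expression assumes single antennas. The energy and downlink problems of \cite{DFP} are not treated here.

\appendices
\section{Proof for Proposition \ref{prop1}}
We use the Brion--Lawrence formula \cite{Brion,Lawrence,Barvinok} in the following form. Let $\mathcal{P}\subset\mathbb{R}^k$ be a full-dimensional polyhedron containing no line, defined by affine inequalities $\ell(y)\ge0$, and let $e^{-\mu\cdot y}$ be integrable on $\mathcal{P}$. Suppose that exactly $k$ of the functions, $\ell_{v,1},\dots,\ell_{v,k}$, vanish at each vertex $v$. Let $A_v$ be the matrix of their linear parts, and write $\mu\cdot y=\mu\cdot v+\sum_j\gamma_{v,j}\ell_{v,j}(y)$. If no $\gamma_{v,j}$ is zero, then
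\begin{align}\label{brion}
\int_{\mathcal{P}}e^{-\mu\cdot y}dy=\sum_v\frac{e^{-\mu\cdot v}}{|\det A_v|\prod_j\gamma_{v,j}} .
\end{align}

The polyhedron in \eqref{Idef} lies in $[0,\infty)^k$, since $F_1\ge0$. Assume first that $F$ is strictly convex. Put $z_j=\sum_{l\le j}y_l-F_j$ and $z_0=0$. For $1\le j<k$,
\[
y_{j+1}-y_j=(z_{j+1}-2z_j+z_{j-1})+(F_{j+1}-2F_j+F_{j-1}).
\]
Hence $z_j=0$ and $y_{j+1}=y_j$ cannot both hold at a point of $\mathcal{P}$. A vertex needs $k$ active constraints. It therefore satisfies $z_k=0$ and exactly one equality from each of these $k-1$ pairs.

Let $j_1<\dots<j_h=k$ be the indices with $z_j=0$. The equalities have the unique solution
\[
y_l=\frac{F_{j_i}-F_{j_{i-1}}}{j_i-j_{i-1}},\qquad j_{i-1}<l\le j_i,
\]
which lies in $\mathcal{P}$ by convexity. So each sequence in \eqref{Iform} gives one vertex.

By subtracting rows, we may replace the active partial sums by the sums over the blocks $(j_{i-1},j_i]$. On a block of length $b$, the sum and the $b-1$ successive differences have determinant $\pm b$. Thus $|\det A_v|=\prod_i(j_i-j_{i-1})$.

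To find the coefficients $\gamma_{v,j}$ for $\mu^\epsilon$, increase one active function by one and keep the others fixed.
\begin{itemize}
\item Increasing $z_{j_i}$ spreads a unit evenly over block $i$, and removes a unit evenly from block $i+1$ if there is one. The coefficient is $\bar\mu_i-\bar\mu_{i+1}$.
\item Increasing $y_{j+1}-y_j$ inside block $i$ changes each $y_l$ of that block by $1_{\{l>j\}}-\frac{j_i-j}{j_i-j_{i-1}}$. The coefficient is $\sum_{l=j+1}^{j_i}(\mu^\epsilon_l-\bar\mu_i)$.
\end{itemize}
Each coefficient is a nonconstant affine function of $\epsilon$, so it is nonzero for small $\epsilon\ne0$. By \eqref{brion}, the sum in \eqref{Iform} equals $\mathcal{I}(\mu^\epsilon,F)$. For general convex $F$, apply this identity to $F_j+\delta j^2$ and let $\delta\downarrow0$. Letting $\epsilon\to0$ and using dominated convergence proves the proposition.

\section{Proof for Theorem \ref{thm1}}
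Write $g_i=|h_i|^2$ for the ranked gains. The spacings $g_i-g_{i-1}$, with $g_0=0$, are independent exponential variables of rates $M-i+1$. The density of $g_m$ is $m\binom Mm(1-e^{-x})^{m-1}e^{-(M-m+1)x}$ \cite{David}.

Put $y_l=g_{n_l}-g_m$. The differences $y_l-y_{l-1}$ are independent of each other and of $g_m$. The $l$-th one is a sum of exponential variables with the distinct rates in $B_l$, so its density at $z$ is $\sum_{b\in B_l}c_l(b)e^{-bz}$. Summation by parts shows that $y$ has density
\begin{align}\label{ydens}
\sum_{b}\prod_{l}c_l(b_l)\,e^{-\mu(b)\cdot y},\qquad0\le y_1\le\dots\le y_k .
\end{align}
Every $\mu_l(b)$ is positive, because $b_1>\dots>b_k>0$.

Condition on $g_m=x$, so that $Z_m=u$. The constraint for $\{m\}$ in \eqref{event} always holds. For $S\subseteq\cA$ with $|S|=j$, the constraints for $S$ and $S\cup\{m\}$ together say that
\[
\eta\rho\sum_{i\in S}g_i\ge\max\{u^{jw/\tau}-1,\ u^{(1+jw)/\tau}-u\}.
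\]
The left side is smallest for $S=\{n_1,\dots,n_j\}$. Since $y\ge0$, the event is therefore $\sum_{l\le j}y_l\ge F_j(x)$ for all $j$. The sequence \eqref{Fj} is a maximum of three convex sequences, one of which is zero, and $F_0=0$. Integrating \eqref{ydens} over this event, and then integrating over $x$, gives \eqref{exact}.

\section{Proof for Theorem \ref{thm2}}
We rescale the singular values of the $m$ weakest users and apply dominated convergence. Throughout, $\rho\ge1$, and $c$ denotes positive constants that depend on neither $\rho$ nor the channels.

\subsection{Rescaling}
Let $\bar p$ be the sum of $p$ over all $M!$ permutations of its arguments. Ties in the ranking have probability zero, since $Z$ is strictly increasing along rays. So $\Prb(\tau)$ is the integral of $\bar p\prod_i\Lambda(H_i)^\nu$ over the set $\cE_\rho$ on which $Z(H_1)<\dots<Z(H_M)$ and the event in \eqref{event} holds.

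Write $H=U\,\mathrm{diag}(\sqrt{\lambda_a})\,V^*$, with a rectangular diagonal factor, and put $\beta_a=t+r-2a+1+\nu$. Then $\beta_1>\dots>\beta_L>0$. The Jacobian of the singular value decomposition (see \cite{Telatar,ZT}) gives
\begin{align}\label{svd}
\Lambda(H)^\nu dH=c_{t,r}\prod_{a=1}^L\lambda_a^{\beta_a-1}\prod_{a<b}\Big(1-\frac{\lambda_b}{\lambda_a}\Big)_+^2\,d\lambda\,dU\,dV
\end{align}
on $\lambda\in(0,\infty)^L$. Here $dU$ and $dV$ are Haar probability measures, and $c_{t,r}=\pi^{tr}/\prod_{a=1}^L(t-a)!(r-a)!$.

Define
\[
j=\lceil s\rceil,\qquad e_a=\min\{1,(s-a+1)_+\}.
\]
Then $e_a=1$ for $a<j$, $e_j>0$, and $e_a=0$ for $a>j$. Moreover,
\[
\sum_{a\le L}e_a=s,\qquad\sum_{a\le L}\beta_a(1-e_a)=d(s).
\]
The second identity telescopes at integer $s$, and both sides are linear in between.

For each $i\le m$, substitute $\lambda_a(H_i)=\rho^{e_a-1}x_{i,a}$ in \eqref{svd}. This extracts the total factor $\rho^{-md(s)}$. The integration variables are now $(x_i,U_i,V_i)_{i\le m}$ and $(H_i)_{i>m}$. With these fixed and $\rho\to\infty$,
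\[
H_i\to H_i^\infty=U_i\,\mathrm{diag}\big(1_{\{e_a=1\}}\sqrt{x_{i,a}}\big)\,V_i^*,\qquad i\le m,
\]
and the density that remains in \eqref{svd} converges to that of
\begin{align}
d\pi(x,U,V)=c_{t,r}\prod_ax_a^{\beta_a-1}\prod_{a<b,\ e_a=e_b}\Big(1-\frac{x_b}{x_a}\Big)_+^2\,dx\,dU\,dV .
\end{align}

\subsection{An Integrable Majorant}
Let $R=1+\sum_{i=1}^M\|H_i\|^2$. By a rank bound, $\Delta_S(Q)\le(c\rho R)^{\min\{r,t|S|\}}$. Apply \eqref{event} to $S=\cG$ and to a singleton with the largest task. On $\cE_\rho$ this gives $Z_m\le(c\rho R)^\theta$. Since also $Z_m\le(\rho R)^L$, we have $Z_m\le(c\rho R)^s$.

On the other hand, the choice $Q=I/t$ gives, for $i\le m$,
\[
Z(H_i)\ge t^{-L}\rho^s\omega(x_i),\qquad\omega(x)=\prod_{a\le j}x_a\prod_{a>j}(1+x_a).
\]
So $\omega(x_i)\le cR^s$ on $\cE_\rho$. Also $x_{i,a}\le R$ for $a<j$. By Assumption 2, for every $\sigma$ the rescaled integrand is therefore at most a constant times
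\begin{align}\label{maj}
\prod_{i\le m}\frac{\prod_ax_{i,a}^{\beta_a-1}}{(1+\omega(x_i))^\sigma\prod_{a<j}(1+x_{i,a})^\sigma}\ \prod_{i>m}\frac{\Lambda(H_i)^\nu}{(1+\|H_i\|^2)^\sigma}.
\end{align}
Take $\sigma$ large. The factors with $i>m$ are integrable by \eqref{svd}. In a factor with $i\le m$, integrate first over the $j$-th coordinate. What remains is a constant times
\[
\prod_{a<j}\frac{x_a^{\beta_a-\beta_j-1}}{(1+x_a)^\sigma}\ \prod_{a>j}\frac{x_a^{\beta_a-1}}{(1+x_a)^{\beta_j}} .
\]
This is integrable, because $\beta_a>\beta_j$ for $a<j$ and $0<\beta_a<\beta_j$ for $a>j$. Hence \eqref{maj} is integrable.

\subsection{Limits of the Determinants}
For a rescaled matrix $H$, water-filling gives $\rho^{-s}Z(H)=\max_q\prod_a(\rho^{-e_a}+q_ax_a)$, where $q_a\ge0$ and $\sum_aq_a\le1$. The product converges uniformly in $q$, so
\begin{align}
\rho^{-s}Z(H)\to\zeta(x)\triangleq\max_q\ \prod_{a\le j}q_ax_a\prod_{a>j}(1+q_ax_a)>0 .
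\end{align}
By strict concavity of the logarithm, the limiting maximizer is unique. It has $q_a>0$ for $a\le j$. The water-filling covariance of user $m$ consequently converges to the corresponding matrix $Q^\infty=V_m\mathrm{diag}(q,0)V_m^*$. Since $e_a=0$ for $a>j$, there is an $\epsilon>0$, independent of $\rho$, with
\begin{align}\label{wf}
I+\rho H_mQ^\infty H_m^*\succeq\epsilon(I+\rho H_mH_m^*).
\end{align}
For $i>m$, the same calculation gives $\rho^{-L}Z(H_i)\to L^{-L}\Lambda(H_i)$.

Next define
\[
\kappa(S)=\min\big\{r,\ t|S\setminus\{m\}|+s1_{\{m\in S\}}\big\},
\]
and let $\Delta_S(I)$ denote the determinant with every $Q_i=I$. We claim that $\rho^{-\kappa(S)}\Delta_S(I)$ has a finite positive limit almost everywhere.

Put $\Sigma=U_m^*\big(\sum_{i\in S\setminus\{m\}}\eta_iH_iH_i^*\big)U_m$ and $\ell=\min\{r,t|S\setminus\{m\}|\}$. If $m\in S$, expansion in principal minors gives
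\begin{align}\label{minors}
\Delta_S(I)=\sum_{J\subseteq\{1,\dots,r\}}\rho^{|J|}\det\Sigma_{JJ}\prod_{a\notin J}(1+\rho^{e_a}x_{m,a}),
\end{align}
where $x_{m,a}=0$ for $a>L$. The minors vanish for $|J|>\ell$ and are positive almost everywhere for $|J|\le\ell$. The largest power of $\rho$ is attained when $J$ consists of the last $\ell$ indices, and it equals $\ell+\min\{s,r-\ell\}=\kappa(S)$. If $m\notin S$, the last product in \eqref{minors} is absent, and the largest power is $\ell=\kappa(S)$. This proves the claim. From now on we discard the exceptional null set.

In general, $\Delta_S(Q)$ is a finite sum of real powers of $\rho$ whose coefficients are polynomials in $Q$. On $\cQ^K$ we have $0<\Delta_S(Q)\le\Delta_S(I)$, so the coefficients of powers above $\kappa(S)$ vanish there. Hence
\begin{align}\label{unif}
\Delta_S^\infty(Q)\triangleq\lim_{\rho\to\infty}\rho^{-\kappa(S)}\Delta_S(Q)
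\end{align}
exists uniformly on $\cQ^K$ and is continuous.

Let $\cQ_\tau=\cQ^K$ if $\tau>1$, and let $\cQ_1=\{Q\in\cQ^K:Q_m=Q^\infty\}$. Call $Q\in\cQ_\tau$ {\it regular} if all its components are positive definite, except possibly $Q_m$ when $\tau=1$. Regular points are dense in $\cQ_\tau$. At a regular point, $\Delta_S(Q)\ge\epsilon^r\Delta_S(I)$ for some $\epsilon>0$ independent of $\rho$, where \eqref{wf} is used if $\tau=1$. Therefore
\begin{align}\label{regular}
\Delta_S^\infty(Q)>0\quad\text{for all $S$ and all regular $Q$.}
\end{align}

\subsection{Limit of the Offloading Event}
The definition of $s$ gives $\tau r\ge sW$ and $\tau t\ge sw_i$. Together with $\tau\ge1$, this yields $\tau\kappa(S)\ge s\,w(S)$ for every $S$. Call $S\ne\{m\}$ {\it critical} if equality holds, and put
\begin{align}
\Xi=\max_{Q\in\cQ_\tau}\ \min_{S\text{ critical}}\Delta_S^\infty(Q)^{\tau/w(S)},
\end{align}
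with $\Xi=\infty$ if no set is critical. By \eqref{regular}, $\Xi>0$. The constraint for $S$ in \eqref{event} can be written as
\begin{align}\label{scaled}
\rho^{\tau\kappa(S)-sw(S)}\big(\rho^{-\kappa(S)}\Delta_S(Q)\big)^\tau\ge(\rho^{-s}Z_m)^{w(S)} .
\end{align}

Suppose that these constraints can be met along a sequence $\rho\to\infty$. Pass to a subsequence on which the covariances converge. Their limit lies in $\cQ_\tau$, because for $\tau=1$ the constraint for $\{m\}$ forces user $m$ to use water-filling. By \eqref{unif} and \eqref{scaled}, $\zeta(x_m)\le\Xi$.

Conversely, suppose that $\zeta(x_m)<\Xi$. Choose a regular $Q$ such that $\Delta_S^\infty(Q)^\tau>\zeta(x_m)^{w(S)}$ for every critical $S$. If $\tau=1$, replace $Q_m$ at each $\rho$ by the water-filling covariance, which converges to $Q_m$ and meets the constraint for $\{m\}$. By uniform convergence, the critical constraints hold for large $\rho$. In every remaining constraint, the first factor of \eqref{scaled} tends to infinity, and the second has a positive limit by \eqref{regular}. So the event in \eqref{event} holds for all large $\rho$.

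Let $\cE$ be the set on which
\begin{align}\label{limitevent}
\zeta(x_1)<\dots<\zeta(x_m)<\Xi,\qquad\Lambda(H_{m+1})<\dots<\Lambda(H_M),
\end{align}
with the further condition $\Lambda(H_m)<\Lambda(H_{m+1})$ if $s=L$. For $s<L$, the inequality $Z_m<Z(H_{m+1})$ holds automatically for large $\rho$. Ties in the limiting ranking form a null set, since $\zeta(x)$ is proportional to the first coordinate of $x$. We have thus shown that $1_{\cE_\rho}\to1_{\cE}$ almost everywhere outside $\{\zeta(x_m)=\Xi\}$.

\subsection{The Leading Constant}
It remains to show that $\{\zeta(x_m)=\Xi\}$ is null and that $\cE$ has positive measure.

{\it 1) The case $s<r$:} Multiply all of $H_{m+1},\dots,H_M$ by a common factor $b\ge1$. Then $\Delta_S(Q)$ becomes a polynomial in $b^2$ with nonnegative coefficients. Its constant term is $1$ if $m\notin S$, and is $O(\rho^s)$ otherwise. For $S\ne\{m\}$, this term is $o(\rho^{\kappa(S)})$. Hence $\Delta_S^\infty(Q)$ grows by a factor of at least $b^2$, and $\Xi$ grows by a factor of at least $b^{2\tau/W}$.

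Each ray in $(H_{m+1},\dots,H_M)$ therefore meets $\{\zeta(x_m)=\Xi\}$ at most once, so this set is null. Moreover, take any point at which $\zeta(x_1)<\dots<\zeta(x_m)$ and $\Lambda(H_{m+1})<\dots<\Lambda(H_M)$. Its dilates lie in $\cE$ for all large $b$. By Fubini's theorem in polar coordinates, $\cE$ has positive measure with respect to $\prod_{i\le m}d\pi\prod_{i>m}dH_i$.

{\it 2) The case $s=r$:} Now $L=r$, no rescaling takes place, $\tau\ge W>1$, and $\kappa(S)=r$ for all $S$. If $\tau>W$, no set is critical. If $\tau=W$, only $\cG$ is critical, and almost everywhere
\[
\Xi=\max_Q\det\Big(\sum_{i\in\cG}\eta_iH_iQ_iH_i^*\Big)>\max_{Q_m}\det(H_mQ_mH_m^*)=\zeta(x_m).
\]
Both assertions follow in this case too.

Dominated convergence now gives $\rho^{md(s)}\Prb(\tau)\to C$, where
\begin{align}\label{const}
C=\int_{\cE}\bar p(H_1^\infty,\dots,H_m^\infty,H_{m+1},\dots,H_M)\prod_{i\le m}d\pi(x_i,U_i,V_i)\prod_{i>m}\Lambda(H_i)^\nu dH_i .
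\end{align}
This is finite by \eqref{maj}, and positive because $p>0$. If $\theta>L$, then $\tau r>sW$ and $\tau t>sw_i$, so no set is critical. In that case \eqref{const} is the total mass of the ranked channels, and $C=1$. This proves the theorem.

\section{Proof for Theorem \ref{thm3}}
In this appendix the users are labeled by the order statistics $g_1\le\dots\le g_M$ of $\lambda_1(H_i)$, and $g_0=0$. Let $v_i$ be a principal left singular vector of $H_i$, scaled so that $\|v_i\|^2=g_i$. Put $\alpha=tr$, and note that $K=M-m+1$.

\subsection{Typical Channels}
We first show that for each $\epsilon>0$ there is a $\xi\in(0,1)$ such that, for large $M$, the following hold with probability at least $1-\epsilon$:
\begin{itemize}
\item[(a)] $\xi\le M^{1/\alpha}g_m\le1/\xi$, $\ \sum_ig_i\le M/\xi$, and $g_m\ge(1+\xi)g_{m-1}$;
\item[(b)] $g_m+\dots+g_{m+l-1}\ge lg_m(1+2\xi l^{1/\alpha})$ for $2\le l\le K$;
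\item[(c)] $\sum_{i\in S\setminus\{m\}}v_iv_i^*\succeq\xi MI$ whenever $|S|>M/(2r)$.
\end{itemize}

Let $G$ be the distribution function of $\lambda_1(H)$. The Gaussian density is continuous and largest at the origin. Hence, for one constant $c$, we have $G(x)\le cx^\alpha$ for all $x$ and $G(x)\sim cx^\alpha$ as $x\to0$. The vector $(G(g_i))$ has the law of $(\Gamma_i/\Gamma_{M+1})$, where the $\Gamma_i$ are partial sums of independent unit exponential variables \cite{David}. In this representation, almost surely,
\begin{align}\label{poisson}
cMg_i^\alpha\to\Gamma_i\ \text{ for fixed }i,\qquad
\frac{g_i}{g_m}\ge(1-o(1))\Big(\frac{\Gamma_i}{\Gamma_m}\Big)^{1/\alpha}\ \text{ uniformly in }i .
\end{align}
The first relation and the law of large numbers give (a). Since $\Gamma_{m+1}>\Gamma_m$ and $\Gamma_i/i\to1$, the second gives $g_i/g_m\ge1+\xi'(i-m)^{1/\alpha}$ for all $i>m$ and large $M$, with a random $\xi'>0$. Summing over $i$ gives (b).

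For (c), let $v$ be the corresponding vector of an unranked user. The law of $|e^*v|^2$ is the same for all unit vectors $e$ and has no atom at zero. Choose $z>0$ with $\Prb(|e^*v|^2\le2z)\le1/(8r)$, and a continuous $\psi$ with $1_{[0,z]}\le\psi\le1_{[0,2z]}$. Apply the uniform law of large numbers to $\psi(|e^*v|^2)$ on the compact unit sphere. With probability tending to one, for every $e$ at most $M/(4r)$ users have $|e^*v_i|^2\le z$. This implies (c).

Now assume (a)--(c), fix $\delta\in(0,1)$, and put
\[
a=\frac{\rho g_m}{\tau},\qquad a_0=\frac{\ln M}{tM}.
\]
The inequalities below hold for all $M$ above a bound that does not depend on $\rho$.

\subsection{The Deadline Is Met If $a\le(1-\delta)a_0$}
For every $H$ we have $1+\rho\lambda_1(H)\le Z(H)\le e^{\rho\lambda_1(H)}$. Here $\rho g_m\le\tau a_0\to0$. By (a) and the case $l=2$ of (b), the rankings by $Z$ and by $\lambda_1$ therefore give the same user $m$ and the same group. Also $Z_m\le e^{\tau a}$.

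Let user $m$ use water-filling, which meets the constraint for $\{m\}$. Its received power is at least $\ln Z_m\ge(1-\xi)\rho g_m$. Let every other user transmit along its principal right singular vector. For $|S|=l\ge2$, it suffices to show that $\Delta_S\ge e^{la}$. By (b) and the bound $\det(I+X)\ge1+\mathrm{tr}X$ for $X\succeq0$,
\begin{align}\label{trace}
\Delta_S\ge1+la(1+\xi l^{1/\alpha}).
\end{align}
There are three cases.
\begin{itemize}
\item If $la\le1$, then $e^{la}\le1+la+(la)^2$ and $la\le(la)^{1/\alpha}\le\xi l^{1/\alpha}$. So \eqref{trace} suffices.
\item If $la>1$ and $l\le M/(2r)$, then $l>M/\ln M$. By \eqref{trace},
\[
\Delta_S\ge\xi(M/\ln M)^{1/\alpha}\ge M^{1/(2\alpha)}\ge e^{la}.
\]
\item If $la>1$ and $l>M/(2r)$, then $\rho M>1/g_m\ge\xi M^{1/\alpha}$. By (c),
\[
\Delta_S\ge(\xi\rho M)^r\ge\xi^{2r}M^{1/t}\ge M^{(1-\delta)/t}\ge e^{la}.
\]
\end{itemize}

\subsection{The Deadline Is Missed If $a\ge(1+\delta)a_0$}
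The $m$-th smallest value of $Z$ is at least $1+\rho g_m$. By (a), $\Delta_{\cG}(Q)\le(1+\rho M/\xi)^r$ for all $Q$. The constraint for $\cG$ would therefore imply
\[
K\le\tau r\,\frac{\ln(1+\rho M/\xi)}{\ln(1+\rho g_m)} .
\]
The right side is nonincreasing in $\rho$, because $M/\xi\ge g_m$ and $z/((1+z)\ln(1+z))$ is decreasing. At $a=(1+\delta)a_0$, the numerator of the fraction is $(1+o(1))\alpha^{-1}\ln M$ by (a), and the denominator is $(1+o(1))\tau a$. The right side is then $(1+o(1))M/(1+\delta)<K$, which is a contradiction.

\subsection{Uniformity in the SNR}
The two preceding subsections show that, for large $M$ and all $\rho$,
\[
|\Prb(\tau)-\Prb(a\le a_0)|\le\epsilon+\sup_{y>0}\Prb\big((1-\delta)y\le g_m\le(1+\delta)y\big).
\]
By \eqref{poisson}, $\ln(M^{1/\alpha}g_m)$ converges in law to a variable with a bounded density. The upper limit of the last term as $M\to\infty$ therefore tends to zero with $\delta$. Since $\epsilon$ and $\delta$ are arbitrary, the first assertion follows. For $t=r=1$, the distribution function of $Mg_m$ converges uniformly to that of $\Gamma_m$, which gives \eqref{largesiso}.

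\end{document}
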